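\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ho}{\mathcal H}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sep}{\operatorname{Sep}}

\begin{document}

\title{Higher isoperimetric inequalities for Houghton's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houghton's group $\ho_n$ has type $F_{n-1}$ but not $F\!P_n$, so it has a filling function for $k$-cycles exactly when $1\le k\le n-2$. We show that all of these functions are polynomially bounded. For $n\ge 20\cdot 2^k$ we determine the function for $k$-cycles: it is $v^{(k+1)/k}$, as in Euclidean space. We also show that $\ho_n$ fails to be Euclidean in some dimension less than $n/2$. The proofs take place in the CAT(0) cubical complex for $\ho_n$ constructed by Lee.
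\end{abstract}

\maketitle

\section{Introduction}

When a group $G$ acts properly and cocompactly on a $k$-connected complex, every $k$-cycle in the complex is a boundary, and one may ask how large a chain is needed to fill it. Up to the usual equivalence, the answer depends only on $G$. It is the \emph{filling function} $\FV^{k+1}_G(v)$, where $v$ bounds the size of the cycle. Filling functions measure the higher finiteness properties of a group in the way that the Dehn function measures finite presentability.

In a Euclidean space of dimension greater than $k$, this function is $v^{(k+1)/k}$. We call $G$ \emph{Euclidean in dimension $k$} if $\FV_G^{k+1}(v)\preccurlyeq v^{(k+1)/k}$. For example, Leuzinger and Young \cite{LY} proved that irreducible nonuniform lattices in higher rank are Euclidean in low dimensions and stop being so at the rank.

Houghton's group $\ho_n$ \cite{Houghton} consists of the permutations of $n$ discrete rays which translate each ray outside a finite set. These groups are among the standard examples separating the finiteness properties.

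\begin{theorem}[Brown \cite{Brown}]
The group $\ho_n$ has type $F_{n-1}$ but not $F\!P_n$.
\end{theorem}

Thus $\FV^{k+1}_{\ho_n}$ is defined exactly for $1\le k\le n-2$. Lee \cite{Lee} recovered Brown's theorem from an action of $\ho_n$ on an $n$-dimensional CAT(0) cubical complex $X_n$, and began the quantitative study of these groups.

\begin{theorem}[Lee \cite{Lee}]
For $n\ge3$, the Dehn function of $\ho_n$ is at most exponential.
\end{theorem}

Douglas and Mghirbi improved this for $\ho_3$ to a polynomial bound of degree $4+\log_2 107$, by iterating a doubling endomorphism (see \cite[Proposition A.3]{DM}). These results concern loops, and we know of no earlier bound for cycles of dimension $k\ge2$ in Houghton's groups. Weis \cite{Weis} recently gave a criterion for sublevel sets of CAT(0) cubical complexes to have polynomial filling functions, and applied it to the Higman--Thompson groups. His criterion is designed for descending links which become acyclic in every fixed dimension, and those of $X_n$ do not.

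Our first result is a quantitative form of Brown's theorem in its full range.

\begin{theo}\label{thmA}
For all $n\ge3$ and $1\le k\le n-2$, the function $\FV^{k+1}_{\ho_n}$ is bounded above by a polynomial.
\end{theo}

Our main result determines the filling function in each dimension for all but finitely many of Houghton's groups.

\begin{theo}\label{thmB}
If $k\ge1$ and $n\ge20\cdot2^k$, then $\FV^{k+1}_{\ho_n}(v)\simeq v^{(k+1)/k}$.
\end{theo}

The homotopical Dehn functions satisfy $\delta^k\simeq\FV^{k+1}$ for $k\ge3$ and $\delta^2\preccurlyeq\FV^3$ (see \cite{ABDY,Young1}), and our lower bound is attained on spheres. So both theorems also hold for $\delta^k_{\ho_n}$ when $k\ge2$. For $k=1$ we consider only homological fillings.

Finally, Euclidean behavior ends well before the finiteness properties do.

\begin{theo}\label{thmC}
Let $n\ge3$ and $k=\lceil n/2\rceil-1$. If $\ho_n$ is Euclidean in all dimensions $1\le j<k$, then $\FV^{k+1}_{\ho_n}(v)\succcurlyeq v^{(k+2)/k}$. In particular, $\ho_n$ fails to be Euclidean in some dimension less than $n/2$.
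\end{theo}

We think of a vertex of $X_n$ as an arrangement of tokens in $n$ stacks, with some tokens held in the hand. The difficulty is to fill cycles while holding only boundedly many. For Theorem \ref{thmA} we tie tokens into balanced binary packets, so that an exponential estimate is applied only to problems of logarithmic size. For Theorem \ref{thmB} we separate the tokens into two colors, which gives a product structure.

Several ingredients come from earlier work. The packets are borrowed from the complexes of Stein and Farley \cite{Stein,Farley}, and unpacking them plays the role of the doubling map of Douglas and Mghirbi. We use the Morse theory of \cite{BB}, Gromov's cutting argument \cite{Gromov,Wenger}, and approximation of cycles at all scales as in \cite{Young2,LY}. The approximations are made with random partitions in the spirit of \cite{LN}, using the exponential shifts of \cite{MPX}.

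\section{Houghton's groups $\ho_n$ and their cubings}

\subsection{Definition of $\ho_n$ and $X_n$}

Let $Y_n=\{1,\dots,n\}\times\mathbb N$. Consider the injections $\alpha:Y_n\to Y_n$, acting on the right, which translate each ray outside a finite set. The bijective ones form $\ho_n$. All of them are the vertices of Lee's complex $X_n$, which we describe as follows.

Call the points of $Y_n$ \emph{tokens}. At the vertex $\alpha$, the $p$-th \emph{stack} contains the tokens $(p,1)\alpha,(p,2)\alpha,\dots$, listed from the top. The finitely many tokens outside the image of $\alpha$ are \emph{held}, and their number is the \emph{height} of $\alpha$. A \emph{pop} takes the top token of a stack and holds it, and a \emph{push} is the reverse. Edges are pops. A vertex together with a set of stacks spans a cube, whose vertices are obtained by popping any subset of these stacks once.

The height of a cube is that of its top vertex. Let $X_{n,h}$ consist of the cubes of height at most $h$. By \cite[Section 3]{Lee}, $X_n$ is contractible, and $\ho_n$ acts properly and cocompactly on $X_{n,h}$ by relabeling tokens. The descending link of a vertex of height $r$ is the \emph{chessboard complex} $M_{n,r}$. Its simplices are the subsets of $\{1,\dots,n\}\times\{1,\dots,r\}$ on which both projections are injective.

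\begin{lemma}[\cite{Brown,Lee}]\label{chess}
If $r\ge2n-1$, then $M_{n,r}$ is $(n-2)$-connected.
\end{lemma}

Hence $X_{n,h}$ is $(n-2)$-connected for $h\ge2n-1$.

\subsection{Finite models}\label{finite}

For a finite set $L$ of tokens, define $X_n(L)$ and $X_{n,h}(L)$ in the same way with finite stacks. A vertex is an $n$-tuple of words in $L$ in which no letter occurs twice, and the last letter of a word is its top. Chains are integral cellular chains, and $\|\cdot\|$ is the $\ell^1$-norm. A chain \emph{uses} a set $P$ of stacks if all its vertices agree in the stacks outside $P$. The following facts are immediate from the definitions.

\begin{itemize}
\item \emph{Forgetting.} For $L'\subset L$, deleting the other tokens defines a cubical map $X_n(L)\to X_n(L')$. It increases neither heights nor norms.
\item \emph{Stacking.} Given a vertex of $X_n(L\smallsetminus L')$, placing the tokens of $L'$ on top of it embeds $X_n(L')$ in $X_n(L)$. Forgetting is a left inverse. If the given vertex has height $0$, heights are preserved.
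\item \emph{Localizing.} A connected subcomplex of $X_{n,h}(L)$ whose $1$-skeleton has diameter $R$ lies in a copy of $X_{n,h}(L')$ stacked on a vertex of height $0$, where $|L'|\le nR+h$.
\item \emph{Products.} $X_{n_1}(L_1)\times X_{n_2}(L_2)$ is a subcomplex of $X_{n_1+n_2}(L_1\sqcup L_2)$, and heights add. In particular, consecutive paths moving disjoint sets of tokens on disjoint sets of stacks can be interchanged across a rectangle. Its area is the product of their lengths.
\end{itemize}

The first three facts also hold with $X_n$ in place of $X_n(L)$. So a filling inequality holds in $X_{n,h}$ if and only if it holds in all $X_{n,h}(L)$ with a uniform constant.

\subsection{Filling functions}

For a cycle $z$ in a given complex, $\Fill(z)$ is the least norm of a chain with boundary $z$. For $1\le k\le n-2$ and $h\ge4n$, put
\[
\FV^{k+1}_{\ho_n}(v)=\sup\{\Fill(z): z\text{ a $k$-cycle in }X_{n,h},\ \|z\|\le v\}.
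\]
Write $f\preccurlyeq g$ if $f(v)\le Cg(Cv+C)+Cv+C$ for some $C$, and $f\simeq g$ if also $g\preccurlyeq f$. Up to $\simeq$, this function is a quasi-isometry invariant and does not depend on the complex used \cite{AWP,Young1}. Throughout, $C$ and $c_0$ denote positive constants which may change from line to line. They may depend on $k$, $h$ and the number of stacks, but never on $L$.

We use the acyclic carrier theorem with estimates. Its proof is the usual induction over skeleta.

\begin{lemma}\label{carrier}
To each cell $\sigma$ of dimension at most $k+1$ in a cubical or simplicial complex $K$, assign a nonempty subcomplex $D_\sigma$ of a complex $Z$, with $D_\tau\subset D_\sigma$ for $\tau\subset\sigma$. Suppose every reduced cycle of dimension at most $k$ in $D_\sigma$ bounds a chain in $D_\sigma$ of at most $A\ge1$ times its norm.
\begin{enumerate}
\item There is an augmentation-preserving chain map $\phi$ on the $(k+1)$-skeleton with $\phi\sigma$ in $D_\sigma$ and $\|\phi\sigma\|\le CA^{k+1}$. On a common subcomplex of $K$ and $Z$ whose cells satisfy $\sigma\subset D_\sigma$, it may be taken to be the identity.
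\item If $\phi,\phi'$ are augmentation-preserving chain maps taking each $\sigma$ to a chain in $D_\sigma$ of norm at most $A'$, then $\Fill(\phi z-\phi'z)\le CA'A^{k+1}\|z\|$ for all $k$-cycles $z$.
\end{enumerate}
\end{lemma}

\section{Polynomial isoperimetric inequalities for $\ho_n$}

In this section $n\ge3$ and $h\ge4n$.

\subsection{Packets}

A token is a \emph{packet} of depth $0$. An ordered pair $(a,b)$ of packets with no token in common is a packet, whose depth is one more than the larger of their depths.

\begin{definition}[\textbf{The complex $X^d_n(L)$}]
A vertex is a partition of $L$ into packets of depth at most $d$, some arranged in the $n$ stacks and the rest held. Its height is the number of held packets. An \emph{ascending move} either pops a packet or \emph{opens} a held packet $(a,b)$, replacing it by $a$ and $b$. A vertex and a set of ascending moves available at it span a cube.
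\end{definition}

Thus $X_n^0(L)=X_n(L)$. Let $X^d_{n,h}(L)$ be the part of height at most $h$. Write $v\le u$ if $u$ is obtained from $v$ by ascending moves. Let $D(u)$ be the subcomplex spanned by all $v\le u$, and let $D_h(u)$ be its part of height at most $h$.

\begin{lemma}\label{push}
There is a constant $B=B(n)$ such that the following hold for every vertex $u$ of $X_n^d(L)$ and every $j\le n-2$.
\begin{enumerate}
\item If $u$ has height $r$, each reduced cycle $z$ in $D(u)$ bounds a chain in $D(u)$ of norm at most $2r\|z\|$.
\item If $c$ is a $(j+1)$-chain in $D(u)$ of height at most $r$ and $\partial c$ lies in $D_h(u)$, then $\partial c$ bounds a chain in $D_h(u)$ of norm at most $B^r\|c\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order the ascending moves of $D(u)$ as follows. First come the pops, one stack at a time and from the highest level downwards. Then come the openings, by decreasing number of tokens in the packet. Perform the moves in this order, each at all vertices where it is available. Each step is a cubical retraction of the complex which remains, and during it each cube sweeps out at most one cube of the next dimension. The process ends at $u$, and a given cube is affected by at most $r$ pops and $r$ openings.

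(2) Let $v$ be a vertex of height greater than $h$, and let $\Lambda$ be its descending link. A vertex of $\Lambda$ is a push of a held packet onto a stack, or a pairing of two held packets allowed by the depth bound. A simplex is a set of such moves involving distinct packets and distinct stacks. For a set $A$ of held packets, let $\Lambda_A$ be the subcomplex involving only packets of $A$.

\textbf{Claim:} If $|A|\ge4n$, then $\widetilde H_i(\Lambda_A)=0$ for $i\le n-2$.

Filter the augmented chain complex by the number $e$ of pairings in a simplex. The graded pieces are sums of augmented chain complexes of $M_{n,|A|-2e}$, shifted by $e$. Only $e\le n-1$ contributes in degrees at most $n-2$, and then Lemma \ref{chess} applies. This proves the claim.

Fix a set $A_0$ of $4n$ held packets. To a simplex $\sigma$ of dimension at most $n-2$ assign $\Lambda_A$, where $A$ consists of $A_0$ and the packets involved in $\sigma$. These complexes have bounded size. Inducting over skeleta, we get a chain contraction of the augmented chain complex of $\Lambda$ in degrees at most $n-2$, with norm bounded in terms of $n$.

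Now let $v$ have maximal height in the support of $c$, and suppose this height exceeds $h$. The cubes of $c$ with top vertex $v$ define a reduced $j$-cycle in $\Lambda$. Fill it using the contraction, and subtract from $c$ the boundary of the corresponding chain of $(j+2)$-cubes. This removes $v$ and stays in $D(u)$. Doing so at all highest vertices lowers the height of $c$ and multiplies its norm by at most a constant $B$. Repeat at most $r$ times.
\end{proof}

Together, the two parts fill cycles in $D_h(u)$ at a cost exponential in the height of $u$. We will use this only for heights of order $\log|L|$.

\subsection{The polynomial bound}\mbox{}

\medskip
{\bf Theorem \ref{thmA}.} {\sl For $1\le k\le n-2$ there are constants $C,a\ge1$ such that $\Fill(z)\le C\|z\|^a$ for all $k$-cycles $z$ in all $X_{n,h}(L)$.}

\begin{proof}
We may assume that $z$ has connected support and, by localizing, that $m=|L|\le C\|z\|$. Identify $L$ with a subset of $\{1,\dots,2^d\}$, where $d=\lceil\log_2m\rceil$. The complex $X_n(L)$ is $D(u)$ in $X^0_n(L)$ for the vertex $u$ which holds every token. So $z=\partial c$ in $X_n(L)$ with $\|c\|\le2m\|z\|$.

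\textbf{Step 1: packing.} For nonempty $A\subset L$ define a packet $\tau(A)$ of depth at most $d$. If $A$ is a singleton, $\tau(A)$ is its token. Otherwise $\tau(A)=(\tau(A_0),\tau(A_1))$, where $A_0,A_1$ are the parts of $A$ in the two halves of the smallest dyadic interval containing it. For every dyadic interval $J$ meeting $A$, the packet $\tau(A\cap J)$ is a subpacket of $\tau(A)$.

Let $Q$ be a cube of $X_n(L)$ of dimension at most $k+1$. Let $v_Q$ be its top vertex, $A$ the set held there, and $T\subset A$ the set of tokens moved in $Q$. Partition $\{1,\dots,2^d\}$ into the singletons of $T$ and the maximal dyadic intervals missing $T$. Let $u_Q$ be the vertex of $X_n^d(L)$ which has the same stacks as $v_Q$ and holds the packets $\tau(A\cap J)$, for the parts $J$ meeting $A$. Its height is at most $(k+1)(d+1)+1$, and $u_Q\le v_Q$.

If $Q'$ is a face of $Q$, the partition for $Q$ refines that for $Q'$. So $u_Q$ is obtained from $u_{Q'}$ by popping some tokens of $T$ and opening packets, that is, $u_{Q'}\le u_Q$. Lemmas \ref{carrier} and \ref{push}, with the carriers $D_h(u_Q)$, give a chain map $\rho$ into $X^d_{n,h}(L)$ whose norm is at most exponential in $d$, hence polynomial in $m$.

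On $X_{n,h}(L)$, both $\rho$ and the inclusion are carried by $Q\mapsto D(v_Q)=D_h(v_Q)$. So $z-\rho z$ has a filling in $X^d_{n,h}(L)$ of polynomial norm. Adding $\rho c$, we see that $z$ does too.

\textbf{Step 2: unpacking.} Let $1\le e\le d$. For a vertex $v$ of $X^e_n(L)$, define a vertex $v'$ of $X_n^{e-1}(L)$ by replacing every packet $(a,b)$ of depth $e$ by $a$ and $b$. They are held if $(a,b)$ was held, and otherwise they occupy consecutive places in its stack. Checking single moves shows that $v\le u$ implies $v'\le u'$. The height at most doubles.

Assign to a cube of $X^e_{n,h}(L)$ with top vertex $v$ the carrier $D_h(v')$. Since $v'$ has height at most $2h$, we get a chain map $X^e_{n,h}(L)\to X^{e-1}_{n,h}(L)$ in degrees at most $k+1$ with norm bounded by a constant. It may be taken to be the identity on $X_{n,h}(L)$. The composite of these $d$ maps has norm polynomial in $m$. Apply it to the filling from Step 1.
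\end{proof}

\begin{corollary}\label{close}
Let $1\le k\le n-2$. Suppose $\phi,\phi'$ are chain maps from the $k$-skeleton of a cubical complex to $X_{n,h}(L)$ which agree on vertices and take cubes to chains of norm at most $A$. Then $\Fill(\phi z-\phi'z)\le C_A\|z\|$ for all $k$-cycles $z$.
\end{corollary}

\begin{proof}
Build a chain homotopy which vanishes on vertices, by induction over skeleta. Each step fills cycles of bounded norm, which costs a bounded amount by Theorem \ref{thmA}.
\end{proof}

\section{Euclidean isoperimetric inequalities for $\ho_n$}

Say that $n$ is \emph{$k$-Euclidean} if for each $h\ge4n$ there is $C$ such that $\Fill(z)\le C\|z\|^{1+1/k}$ for all $k$-cycles $z$ in all $X_{n,h}(L)$. We prove that large $n$ are $k$-Euclidean by induction on $k$, in four steps.
\begin{enumerate}
\item With spare stacks, a cycle can be separated into its red and blue parts at small cost.
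\item A cycle which is hardest to fill for its size is, up to a small error, a sum of boundaries of simplices whose number at each scale is controlled.
\item Consequently, cycles on $t$ stacks have Euclidean fillings on $2t+10$ stacks.
\item Simplices can be built from pieces which each use few stacks, so that (3) applies.
\end{enumerate}

\subsection{Separating two colors}

Color each token red or blue. A \emph{layout} $\pi$ is an ordered pair of stacks, possibly equal, and we identify a stack $s$ with the layout $(s,s)$. A word $w$ is \emph{stored in $\pi$} if its red letters are on top of the first stack and its blue letters are on top of the second, in the order they have in $w$. For $\pi=s$ this means that $w$ itself is on top of $s$. The word is \emph{stored in $\bar q$} if its reverse is on top of the stack $q$.

If $q$ does not belong to $\pi$, let $w:\pi\to\bar q$ be the path of length $2|w|$ which transfers the letters of $w$ to $q$, from the last to the first. Its reverse is $w:\bar q\to\pi$.

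In the next two lemmas we work with a fixed set of twelve stacks and with chains of height at most $2$. The \emph{cost} of replacing one path by another is the least norm of such a $2$-chain bounded by their difference. By stacking, tokens lying underneath do not affect these estimates.

\begin{lemma}\label{route}
If $q,q'$ belong to neither $\pi$ nor $\pi'$, then replacing $w:\pi\to\bar q\to\pi'$ by $w:\pi\to\bar q'\to\pi'$ costs at most $C|w|^2$.
\end{lemma}

\begin{proof}
Let $a(e)$ be the largest cost for $|w|\le5^e$. The complex for a single token is a tree, so $a(0)=0$. Write $w=w_1\cdots w_5$ with $|w_i|\le5^{e-1}$. Choose six stacks $q_1,\dots,q_5,s$ other than those of $\pi,\pi',q,q'$.

The loop to be filled has four legs. Consider $w:\pi\to\bar q$. For $0\le j\le5$ it passes through the vertex where $w_1\cdots w_j$ is stored in $\pi$ and $w_{j+1}\cdots w_5$ in $\bar q$. Starting there, follow
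\begin{align*}
A_j&=\text{the paths }w_i:\pi\to\bar q_i\text{ for }i=j,\dots,1,\text{ and then}\\
B_j&=\text{the paths }w_i:\bar q\to s\to\bar q_i\text{ for }i=j+1,\dots,5.
\end{align*}
This leads to the vertex where each $w_i$ is stored in $\bar q_i$.

Compare $(w_j:\pi\to\bar q)A_{j-1}B_{j-1}$ with $A_jB_j$. The path $A_{j-1}$ and the first part $w_j:\bar q\to s\to\bar q_j$ of $B_{j-1}$ use disjoint stacks. So they can be interchanged at cost $C25^e$. What remains of the difference is the loop $w_j:\pi\to\bar q\to s\to\bar q_j\to\pi$, which costs at most $a(e-1)$.

The path $A_5B_5$ depends only on $\pi$, and $A_0B_0$ only on $q$. So these paths cancel when we sum over the four legs. Hence $a(e)\le20a(e-1)+C25^e$, which gives $a(e)\le C25^e$.
\end{proof}

\begin{lemma}\label{migrate}
For words $w$ with $|w|\le3^d$ and layouts $\pi,\pi'$, there are paths $P_d(w;\pi,\pi')$ of length at most $12\cdot3^d$ and height at most $1$ which take $w$ from $\pi$ to $\pi'$ and have the following property. For $|w|<3^d$ and a further held token $x$, replacing
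\[
(\text{push $x$ on }\pi)\,P_d(wx;\pi,\pi')\quad\text{by}\quad P_d(w;\pi,\pi')\,(\text{push $x$ on }\pi')
\]
costs at most $a_d(|wx|)$, where $\sum_{i=1}^{3^d}a_d(i)\le C9^d$.
\end{lemma}

\begin{proof}
For each pair $\pi,\pi'$ fix distinct stacks $q,s$ belonging to neither. If $d=0$ or $|w|=3^d$, take the path $w:\pi\to\bar q\to\pi'$. Otherwise write $w=uv$, where $3^{d-1}$ divides $|u|$ and $|v|<3^{d-1}$, and put
\begin{equation}\label{Pd}
P_d(w;\pi,\pi')=P_{d-1}(v;\pi,s)\,(u:\pi\to\bar q\to\pi')\,P_{d-1}(v;s,\pi').
\end{equation}
The length bound follows by induction. When $3^{d-1}$ divides $|w|$, the path is $w:\pi\to\bar q\to\pi'$.

We can take $a_0(1)=0$. For $d\ge1$, let $P'$ be the right side of \eqref{Pd} with $v'=vx$ in place of $v$. We move the push of $x$ across the three factors of $P'$. The outer factors cost $a_{d-1}(|v'|)$ each. The middle one does not use $s$, so it costs at most $4\cdot3^d$. If $|v'|<3^{d-1}$, then $P'=P_d(wx;\pi,\pi')$.

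Suppose $|v'|=3^{d-1}$, and choose a stack $p$ outside $\pi,\pi',q,s$. By Lemma \ref{route} we can replace $P'$ by
\[
(v':\pi\to\bar p\to s)\,(u:\pi\to\bar q\to\pi')\,(v':s\to\bar p\to\pi').
\]
Interchange $v':\bar p\to s$ with the middle factor and cancel it. Then replace $q$ by $p$ in the middle factor. The result is $uv':\pi\to\bar p\to\pi'$, and replacing $p$ by $q$ gives $P_d(wx;\pi,\pi')$. These steps cost at most $C9^d$, and they are needed for only three values of $|wx|$.

Thus $S_d=\sum_ia_d(i)$ satisfies $S_d\le6S_{d-1}+C9^d$, and so $S_d\le C9^d$.
\end{proof}

Let $L_r,L_b$ be the red and blue tokens of $L$. For a vertex or chain $x$ in $X_t(L)$, let $x_r,x_b$ be its images under forgetting. We embed $X_t(L_r)\times X_t(L_b)$ in $X_{2t+10}(L)$, with blue on the stacks $1,\dots,t$ and red on $t+1,\dots,2t$. The map $x\mapsto(x_r,x_b)$ on vertices extends to a cubical embedding $\Sep$ of $X_t(L)$ in this product.

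\begin{proposition}\label{sep}
For every cycle $z$ in $X_{t,h}(L)$, the cycle $z-\Sep z$ bounds a chain in $X_{2t+10,h+2}(L)$ of norm at most $C|L|\,\|z\|$.
\end{proposition}

\begin{proof}
We move the red letters of stack $p$ to stack $t+p$, for $p=1,\dots,t$ in turn. At step $p$ we use the twelve stacks $p,\ t+p,\ 2t+1,\dots,2t+10$, with $\pi=(p,p)$ and $\pi'=(t+p,p)$.

Let $m=|L|$ and choose $d$ with $2m\le3^d<6m$. Prefix every word in stack $p$ with $\theta$ blank letters, where $\theta$ is uniformly distributed in $\{0,\dots,m\}$. Blanks count for positions but are never moved. Lemma \ref{migrate} and its proof apply unchanged.

Each cube of the current cycle is a product $\sigma\times\sigma'$. Here $\sigma$ is a word $w$ in stack $p$, or an edge from $w$ to $wx$, and $\sigma'$ involves other tokens and none of the twelve stacks. Let $H(\sigma)$ be the path $P_d(w;\pi,\pi')$ in the first case, and the suitably oriented $2$-chain of Lemma \ref{migrate} in the second. Then $\sigma\times\sigma'\mapsto H(\sigma)\times\sigma'$ is a chain homotopy from the current embedding to the next, and it raises heights by at most $2$. The paths have length at most $Cm$. The $2$-chains have expected norm at most $C9^d/m\le Cm$. So some value of $\theta$ gives the required bound for step $p$.
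\end{proof}

\subsection{Extremal cycles}\label{extremal}

Fix $k\ge1$ and put $\alpha=1+1/k$. Let $N\ge\max(t,k+2)$ and $h\ge4N$. For a $k$-cycle $z$ in $X_{t,h}(L)$, let $F(z)$ be its least filling norm in $X_{N,h}(L)$. For large $V$ put
\[
K=K(V)=\max\{F(z)/\|z\|^\alpha:0<\|z\|\le V\},
\]
where $L$ also varies. The maximum exists, because $F(z)$ is an integer which is bounded in terms of $V$ by Theorem \ref{thmA}. Our aim is to bound $K$ independently of $V$, and we may assume $K>0$.

Let $z$ attain the maximum. Let $Y$ be its support, with the path metric of its $1$-skeleton, and put $R=\|z\|^{1/k}$. The constants below do not depend on $V$.

\begin{lemma}\label{thick}
If $k\ge2$, assume that $t$ is $(k-1)$-Euclidean. Then $Y$ is connected, $\diam Y\le CR$, and for $s\ge1$ every $s$-separated set of vertices of $Y$ has at most $C(1+R/s)^k$ elements.
\end{lemma}

\begin{proof}
Since $F$ is subadditive, $z$ is not a sum of cycles $z_i$ with $\sum\|z_i\|^\alpha<\|z\|^\alpha$. For $k=1$ this forces $z$ to be a simple loop, and the lemma follows.

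Let $k\ge2$ and fix a vertex $x$ of $Y$. Let $z(s)$ be the part of $z$ on cubes having a vertex at distance less than $s$ from $x$, and put $\mu(s)=\|z(s)\|$. Every cube of $z$ containing a face of $\partial z(s)$ belongs to $z(s+k)$. So $\|\partial z(s)\|\le2k(\mu(s+k)-\mu(s))$, and $\partial z(s)$ bounds a chain $c$ in $X_{t,h}(L)$ with
\[
\|c\|\le C(\mu(s+k)-\mu(s))^{k/(k-1)}.
\]
Choose $\epsilon>0$ with $(1+\epsilon)^\alpha2^{-1/k}<1-\epsilon$. Suppose $\xi=\mu(s)/\|z\|\le1/2$ and $\|c\|\le\epsilon\mu(s)$. Then $z$ is the sum of the cycles $z(s)-c$ and $z-z(s)+c$. The $\alpha$-th powers of their norms sum to at most
\[
\bigl(((1+\epsilon)\xi)^\alpha+1-(1-\epsilon)\xi\bigr)\|z\|^\alpha<\|z\|^\alpha,
\]
which is impossible. Hence $\mu(s+k)-\mu(s)\ge c_0\mu(s)^{1-1/k}$ as long as $\mu(s)\le\|z\|/2$.

Since $\mu(1)\ge1$, it follows that $\mu(s)\ge\min(c_0s^k,\|z\|/2)$ for $s\ge1$, and that $\mu(s)>\|z\|/2$ for $s\ge CR$. The second statement, at any two vertices, gives connectedness and the diameter bound. The first gives the bound on separated sets, because the chains $z(s)$ at vertices $2s+k$ apart have no cube in common. For bounded separation, use that $Y$ has at most $2^kR^k$ vertices.
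\end{proof}

Let $\Delta$ be the full simplex on the vertices of $Y$, with oriented chains and a fixed total order on the vertices. Diameters of simplices are measured in $Y$. Triangulating each cube by its ascending chains of vertices defines a chain map $\iota$ from $Y$ to $\Delta$. Let $I\ge1$ be least with $2^I\ge\max(\diam Y,R)$, so that $R\le2^I\le CR$.

\begin{lemma}\label{scales}
Under the hypothesis of Lemma \ref{thick}, there are random $(k+1)$-chains $y_0,\dots,y_{I-1}$ in $\Delta$ with $\iota z=\sum_i\partial y_i$. The simplices of $y_i$ have diameter at most $C2^i$, and
\[
\mathbb E\|y_i\|\le C\|z\|\,(I-i+1)^k\,2^{-ik}.
\]
\end{lemma}

\begin{proof}
We construct independent random self-maps $f_0,\dots,f_I$ of the vertex set of $Y$. The map $f_i$ will move points by at most $2^{i+1}$, and for every cube $Q$ of $Y$ and $j\le k$ it will satisfy
\begin{equation}\label{prob}
\mathbb P(f_i\text{ takes at least $j+1$ values on }Q)\le C\bigl((I-i+1)2^{-i}\bigr)^j.
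\end{equation}
Take $f_0$ to be the identity and $f_I$ to be constant.

For $0<i<I$, let $E$ be a maximal $2^i$-separated set and put $\beta=2^{-i}\log(2|E|)$. By Lemma \ref{thick}, $\beta\le C(I-i+1)2^{-i}$. Take independent exponential variables $\delta_a$, $a\in E$, of rate $\beta$. Let $f_i(x)$ be the point $a\in E$ maximizing $\delta_a-d(x,a)$.

Fix a vertex $x$ of $Q$. If $f_i$ takes $j+1$ values on $Q$, then the $j+1$ largest of the numbers $\delta_a-d(x,a)$ lie within $2k$ of each other. Condition on the $(j+1)$-st largest number, on its index, and on the set of indices of the $j$ larger ones. The $j$ excesses are then independent. By the memoryless property, each is at most $2k$ with probability at most $2k\beta$. So the event has probability at most $(2k\beta)^j$.

Now condition on $\max_a\delta_a\le2^i$, which has probability at least $1/2$. This at most doubles our estimate and ensures $d(x,f_i(x))\le2^{i+1}$. Thus \eqref{prob} holds.

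Let $y_i$ be the image of $\iota z$ under the prism operator
\[
[x_0,\dots,x_k]\longmapsto\sum_{j=0}^k(-1)^{j+1}[f_ix_0,\dots,f_ix_j,f_{i+1}x_j,\dots,f_{i+1}x_k].
\]
Then $\partial y_i=f_i\iota z-f_{i+1}\iota z$, and $f_I\iota z=0$. The $j$-th term vanishes unless $f_i$ takes $j+1$ values and $f_{i+1}$ takes $k-j+1$ values on the cube containing the simplex. The estimate follows from \eqref{prob} and independence.
\end{proof}

\subsection{Filling with spare stacks}

\begin{proposition}\label{spare}
Suppose $t\ge k+2$ is $j$-Euclidean for all $1\le j<k$. Let $N=2t+10$ and $h\ge4N$. Then every $k$-cycle $z$ in $X_{t,h}(L)$ bounds a chain in $X_{N,h}(L)$ of norm at most $C\|z\|^{1+1/k}$.
\end{proposition}

\begin{proof}
Take $K$ and an extremal cycle $z$ as in Section \ref{extremal}. By Lemma \ref{thick} and localizing, we may assume $|L|\le CR$. Note that $R\|z\|=\|z\|^\alpha$.

\textbf{Claim 1:} Some coloring satisfies $\|z_r\|^\alpha+\|z_b\|^\alpha\le\frac34\|z\|^\alpha$.

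A $k$-cube moves $k$ distinct tokens. It survives in $z_r$ or $z_b$ only if they all have the same color. For $k\ge2$, a random coloring therefore gives $\|z_r\|+\|z_b\|\le\|z\|/2$ with positive probability.

Let $k=1$. If one token accounts for more than half of the edges, color it alone red. Then $z_r$ is a cycle in a tree, so $z_r=0$, and $\|z_b\|\le\|z\|/2$. Otherwise, color tokens red until they account for at least a quarter of the edges. Then both norms are at most $\frac34\|z\|$ and their sum is at most $\|z\|$. This proves the claim.

Fix such a coloring. Choose vertices $o_r\in X_t(L_r)$ and $o_b\in X_t(L_b)$ of height $0$, by projecting a vertex of $Y$ and pushing its held tokens. They are within distance $CR$ of all projected vertices of $Y$, along paths of height at most $h$.

\textbf{Claim 2:} For each $\eta>0$ there is $C_\eta$, independent of $V$, such that the cycle $z-z_r\times o_b-o_r\times z_b$ bounds a chain in $X_{N,2h}(L)$ of norm at most $(C_\eta+\eta K)\|z\|^\alpha$.

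Define a chain map $\psi_r$ from the $k$-skeleton of $\Delta$ to $X_{t,h}(L_r)$. It sends a vertex $x$ to $x_r$ and an edge to the projection of a shortest path in $Y$. On higher simplices use Euclidean fillings, which are available by hypothesis. Then $\|\psi_r\sigma\|\le C(\diam\sigma)^j$ for $j$-simplices with $j\ge1$. Define $\psi_b$ likewise. The Alexander--Whitney formula
\[
\Phi[x_0,\dots,x_j]=\sum_{i=0}^j\psi_r[x_0,\dots,x_i]\times\psi_b[x_i,\dots,x_j]
\]
defines a chain map on the $k$-skeleton. For a $k$-chain $y$, put
\[
\Theta y=\Phi y-\psi_ry\times o_b-o_r\times\psi_by.
\]
By Proposition \ref{sep}, $z-\Sep z$ has a filling of norm $C\|z\|^\alpha$. By Corollary \ref{close}, the cycles $\Sep z-\Phi\iota z$, $(z_r-\psi_r\iota z)\times o_b$ and $o_r\times(z_b-\psi_b\iota z)$ have fillings of norm $C\|z\|$. So it remains to fill $\Theta\iota z=\sum_i\Theta\partial y_i$.

Let $\tau=[x_0,\dots,x_{k+1}]$ be a simplex of $y_i$. The sum
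\[
M(\tau)=\sum_{j=1}^k\psi_r[x_0,\dots,x_j]\times\psi_b[x_j,\dots,x_{k+1}]
\]
involves only simplices on which $\psi_r$ and $\psi_b$ are defined, and it has norm at most $C2^{i(k+1)}$. The boundary identity for the Alexander--Whitney formula gives
\[
\Theta\partial\tau=\partial M(\tau)+\psi_r\partial\tau\times\bigl((x_{k+1})_b-o_b\bigr)+\bigl((x_0)_r-o_r\bigr)\times\psi_b\partial\tau.
\]
The cycles $\psi_r\partial\tau$ and $\psi_b\partial\tau$ have norm at most $C2^{ik}$. We can fill the last two terms in two ways.
\begin{enumerate}
\item Take products with paths from $o_b$ and $o_r$. This costs at most $CR2^{ik}$.
\item Regard them as four cycles, each of which moves one color on $t$ stacks while the other color stays fixed. If $i\le I-J$ and $J$ exceeds a suitable constant, their norms are at most $\|z\|\le V$. By the definition of $K$, and stacking on the fixed color, they can be filled at cost $CK2^{i(k+1)}$.
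\end{enumerate}
In both cases the heights are at most $2h$. Use (2) for $i\le I-J$ and (1) for the remaining $i$. By Lemma \ref{scales}, the expected total cost is at most
\[
C\|z\|\Bigl(R\sum_{i>I-J}(I-i+1)^k+(K+1)\sum_{i\le I-J}(I-i+1)^k2^i\Bigr).
\]
This is at most $\bigl(C_J+CK\sum_{l\ge J}(l+1)^k2^{-l}\bigr)\|z\|^\alpha$. Taking $J$ large proves Claim 2.

The cycle in Claim 2 has height at most $h$. By Lemma \ref{push}(2), its filling can be pushed into $X_{N,h}(L)$ at the price of a factor $B^{2h}$. Fill $z_r\times o_b$ and $o_r\times z_b$ using the definition of $K$ and Claim 1. Since $F(z)=K\|z\|^\alpha$, we obtain
\[
K\le B^{2h}(C_\eta+\eta K)+\tfrac34K.
\]
With $\eta=B^{-2h}/8$, this bounds $K$ independently of $V$.
\end{proof}

\subsection{Reduction to few stacks}

We first show that three stacks can imitate any number with linear overhead. A related statement for layouts of graphs is due to Dujmovi\'c and Wood \cite{DW}.

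\begin{lemma}\label{three}
Let $x,y$ be vertices of $X_{n,h}(L)$ which agree outside a set $W$ of stacks. Suppose they are joined by a path of length $\ell\ge1$ and height at most $h+1$. Then they are joined in $X_{n,h}(L)$ by a path of length at most $C\ell$ which uses $W\cup\{1,2,3\}$.
\end{lemma}

\begin{proof}
At both $x$ and $y$, push the held tokens onto stack $1$. For $p\in W\smallsetminus\{1\}$, transfer to stack $1$ the letters beyond the common initial segment of the two words in stack $p$. This takes at most $C\ell$ steps, and the resulting vertices differ only in the order of at most $C\ell$ tokens on top of stack $1$. Forget all other tokens. We are left with a path $\gamma$ of length at most $C\ell$ which reorders stack $1$, and we must achieve the same reordering with three stacks.

We keep lists piled in stack $1$, each read from the top. Three operations on the uppermost lists take a linear number of steps.
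\begin{itemize}
\item \emph{Split} a list into two subsequences: distribute it to stacks $2$ and $3$, and return these in turn.
\item \emph{Merge} two lists by any shuffle: this is the reverse of a split.
\item \emph{Pass} a list through a stack: feed it through stack $2$ to stack $3$ in any prescribed way, and return it. The new list is in the order of departure from stack $2$.
\end{itemize}

Regard the held tokens of $\gamma$ as lying in $h+1$ additional stacks, at most one in each. Then every edge of $\gamma$ transfers a token between two stacks. At the end of $\gamma$, empty stack $1$. Each token now has a sequence of \emph{stays} in stacks, and there are at most $C\ell$ stays in all. Let $U_j$ list the tokens with at least $j$ stays, in the order in which their $j$-th stays end. Thus $U_1$ is the initial list.

Given $U_j$, split off the tokens with exactly $j$ stays and leave them underneath. They are already in their final relative order. The others are listed in the order in which their next stays begin. Split them according to the stack of that stay, pass each part through a stack as in $\gamma$, and merge the parts to obtain $U_{j+1}$. This takes at most $C|U_j|$ steps.

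Finally merge the lists left underneath, from the last to the first. The merge for the $j$-th list involves at most $|U_j|$ tokens. Since $\sum_j|U_j|\le C\ell$, the lemma follows.
\end{proof}

Put $s_j=10\cdot2^j-2j-14$. Then $s_1=4$, $s_{j+1}=2(s_j+j+1)+10$, and $s_{k+1}\le20\cdot2^k$. The upper bound in Theorem \ref{thmB} is contained in the following statement.

\medskip
{\bf Theorem \ref{thmB} (upper bound).} {\sl Every $n\ge s_{k+1}$ is $k$-Euclidean.}

\begin{proof}
We use induction on $k$. Take an extremal cycle $z$ as in Section \ref{extremal}, with $t=N=n$. It suffices to construct a chain map $\psi$ from the $(k+1)$-skeleton of $\Delta$ to $X_{n,h}(L)$ such that
\begin{equation}\label{psi}
\psi x=x\ \text{ for vertices},\qquad\|\psi\sigma\|\le C(\diam\sigma)^j\ \text{ for $j$-simplices},\ j\ge1.
\end{equation}
Indeed, $\Fill(z-\psi\iota z)\le C\|z\|$ by Corollary \ref{close}. By Lemma \ref{scales}, $\psi\iota z$ bounds $\sum_i\psi y_i$, whose expected norm is at most
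\[
C\|z\|\sum_{i<I}(I-i+1)^k2^i\le C\|z\|^\alpha.
\]
So $K\le C$. We construct $\psi$ by way of an auxiliary complex $\mathcal R$.

Write $w_p(x)$ for the word in stack $p$ at the vertex $x$. For a simplex $\tau$ of $\Delta$, let $l_p(\tau)$ be the length of the longest common initial segment of the words $w_p(x)$, $x\in\tau$. The cells of $\mathcal R$ are the products of simplices
\[
e=\tau\times\Lambda_2\times\dots\times\Lambda_n,\qquad\emptyset\ne\Lambda_p\subset\{0,\dots,l_p(\tau)\}.
\]
Let $|e|$ be the maximum of $\diam\tau$ and the numbers $|w_p(x)|-\min\Lambda_p$, for $x\in\tau$ and $p\ge2$. Let $W(e)=\{p:|\Lambda_p|>1\}$, so that $|W(e)|\le\dim e$. Both $|e|$ and $W(e)$ can only decrease on passing to a face. Put $S_j=\{1,\dots,s_j\}$.

\textbf{Claim 1:} There is a chain map $\Psi$ from the $(k+1)$-skeleton of $\mathcal R$ to $X_{n,h}(L)$ such that, for each cell $e$ of dimension $j\ge1$, the chain $\Psi e$ uses $S_j\cup W(e)$ and has norm at most $C|e|^j$.

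For a vertex $(x,\lambda_2,\dots,\lambda_n)$, start from $x$ and transfer to stack $1$ all but the first $\lambda_p$ letters of stack $p$, for $p=2,\dots,n$ in turn. The result is the image of this vertex. The images of the vertices of a cell $e$ agree outside the stacks $\{1\}\cup W(e)$. Any two of them are joined by a path of length at most $C|e|$ and height at most $h+1$. So Lemma \ref{three} defines $\Psi$ on edges.

Let $e$ have dimension $j+1$, where $1\le j\le k$. The cycle $\Psi\partial e$ has norm at most $C|e|^j$ and uses $S_j\cup W(e)$, a set of at most $t_j=s_j+j+1$ stacks. By induction on $k$, the number $t_j$ is $i$-Euclidean for all $i<j$. Also $S_{j+1}\cup W(e)$ contains at least $s_{j+1}=2t_j+10$ stacks. We apply Proposition \ref{spare}, stacking on the tokens which lie outside $S_j\cup W(e)$. It gives a filling $\Psi e$ which uses $S_{j+1}\cup W(e)$ and has norm at most $C|e|^{j+1}$.

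\textbf{Claim 2:} There is a chain map of bounded norm from the $(k+1)$-skeleton of $\Delta$ to $\mathcal R$. It sends a vertex $x$ to $(x,|w_2(x)|,\dots,|w_n(x)|)$, and a simplex $\sigma$ to a sum of cells $e$ with $|e|\le\diam\sigma$.

Let $\mathcal R_\sigma$ consist of the cells of $\mathcal R$ with $\tau\subset\sigma$ and $\Lambda_p\subset\{l_p(\tau'):\tau'\subset\sigma\}$ for all $p$. These complexes have boundedly many cells and increase with $\sigma$. For a vertex, $\mathcal R_x$ is the stated point. Moving each $\Lambda_p$-coordinate linearly to the vertex $l_p(\sigma)$ deforms $\mathcal R_\sigma$ onto a copy of $\sigma$, so $\mathcal R_\sigma$ is contractible. Finally $|w_p(x)|-l_p(\sigma)\le\diam\sigma$ for $x\in\sigma$. The claim follows from Lemma \ref{carrier}.

The composite of the two chain maps satisfies \eqref{psi}.
\end{proof}

\section{Lower bounds}

\subsection{Flats}\mbox{}

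\medskip
{\bf Theorem \ref{thmB} (lower bound).} {\sl If $n\ge2k+2$, then $\FV^{k+1}_{\ho_n}(v)\succcurlyeq v^{(k+1)/k}$.}

\begin{proof}
For $i=1,\dots,k+1$, take the path which transfers $\ell$ tokens from stack $2i-1$ to the initially empty stack $2i$. The product of these paths has height $k+1$, and its boundary is a $k$-sphere of norm at most $C\ell^k$. Recording the lengths of the stacks $2,4,\dots,2k+2$ defines a cubical map to $\mathbb R^{k+1}$. It takes this sphere to the boundary of $[0,\ell]^{k+1}$. So every filling has norm at least $\ell^{k+1}$.
\end{proof}

\subsection{Chessboard cycles}

We use the sharpness of the connectivity bound for chessboard complexes.

\begin{theorem}[Shareshian--Wachs \cite{SW}]\label{SW}
For $n,r\ge2$ and $\nu=\min\{n,r,\lfloor(n+r+1)/3\rfloor\}-1$, we have $\widetilde H_\nu(M_{n,r};\mathbb Z)\ne0$.
\end{theorem}

{\bf Theorem \ref{thmC}.} {\sl Let $k\ge1$ and $n\in\{2k+1,2k+2\}$. If $\ho_n$ is Euclidean in all dimensions $1\le j<k$, then $\FV^{k+1}_{\ho_n}(v)\succcurlyeq v^{(k+2)/k}$.}

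\begin{proof}
Let $S$ be a set of $k+2$ tokens. The complex $X_n(S)$ is contractible. It has one vertex of height $k+2$, with link $M_{n,k+2}$. So $H_k(X_{n,k+1}(S))\cong\widetilde H_k(M_{n,k+2})$, which is nonzero by Theorem \ref{SW}. Fix a $k$-cycle $z$ representing a nonzero class.

Replace each token of $S$ by a word, or \emph{block}, of $\ell$ new tokens, and let $L$ be the set of new tokens. Put $h=4n$. We define a chain map $\beta$ from the $k$-skeleton of $X_{n,k+1}(S)$ to $X_{n,h}(L)$. For a vertex, place the blocks in the stacks as it prescribes, and put its held blocks on top of stack $1$ in a fixed order.

For a cube $Q$, let $L_Q$ consist of the tokens in the blocks held at its top vertex $v_Q$. Let $Z_Q$ be the copy of $X_{n,h}(L_Q)$ stacked on the other blocks, placed as at $v_Q$. These complexes increase with $Q$. An edge $Q$ is realized by a path in $Z_Q$ of length at most $C\ell$, which moves boundedly many blocks. By hypothesis and Section \ref{finite}, we can extend $\beta$ so that for each $j$-cube $Q$ with $j\le k$, the chain $\beta Q$ lies in $Z_Q$ and has norm at most $C\ell^j$. In particular $\|\beta z\|\le C\ell^k$.

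Let $T\subset L$ contain one token from each block, and let $\pi_T:X_n(L)\to X_n(S)$ forget the other tokens. Both $\pi_T\beta$ and the identity are carried by the contractible complexes $D(v_Q)\subset X_{n,k+1}(S)$. So $\pi_T\beta z$ is homologous to $z$ in $X_{n,k+1}(S)$.

Now let $c$ be any filling of $\beta z$ in $X_{n,h}(L)$. The chain $\pi_Tc$ cannot lie in $X_{n,k+1}(S)$. Hence $c$ contains a cube whose top vertex holds all of $T$. There are $\ell^{k+2}$ choices of $T$, and each cube serves at most $2^h$ of them. Therefore $\|c\|\ge2^{-h}\ell^{k+2}$.
\end{proof}

\begin{remark}
Let $n_k$ be least such that $\ho_n$ is Euclidean in dimensions $1,\dots,k$ for all $n\ge n_k$. Theorems \ref{thmB} and \ref{thmC} give $2k+3\le n_k\le20\cdot2^k$. The exponential upper bound comes from doubling the number of stacks in Proposition \ref{spare}, and we do not know whether $n_k$ grows linearly. We also do not determine the filling functions outside the Euclidean range, including those of $\ho_3$ and $\ho_4$.
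\end{remark}

\end{document}
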